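\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Twisted electromagnetic waveguides]{Trapped modes and threshold resonances in twisted electromagnetic waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Maxwell operator in a perfectly conducting twisted tube and ask whether twisting alone can trap a wave below the cutoff frequency, which never happens for the Dirichlet Laplacian. For an arbitrary simply connected cross section and a weak twisting, we continue the weighted resolvent across the cutoff and locate all its poles there. An explicit matrix, the difference of a repulsive and an attractive sum over transverse modes, decides which poles are eigenvalues. This matrix is positive for every rectangle. For sectors we remove the smallness assumption: every non-zero twisting of a narrow sector that vanishes at infinity creates an eigenvalue, while no twisting of a wide annular sector does.
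\end{abstract}

\maketitle

\section{Introduction}

Throughout this article $\omega\subset\R^2$ is a bounded, simply connected Lipschitz domain, and $\Omega:=\omega\times\R$ is the straight tube, with points $(y,s)$. We write $y^\perp=(-y_2,y_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\partial_\varphi=y^\perp\cdot\nabla$. Let $0=\mu_0<\mu_1\le\mu_2\le\dots$ and $\lambda_1<\lambda_2\le\dots$ be the Neumann and Dirichlet eigenvalues of $\omega$, with real orthonormal eigenfunctions $\psi_n$ and $\phi_n$. One always has $\mu_1<\lambda_1$ (\cite{Fil05}). Up to a constant phase in the magnetic field, the Maxwell operator in a tube with a perfectly conducting wall is the self-adjoint operator
$$(E,H)\mapsto(\curl H,\curl E),\qquad (E,H)\in H_0(\curl)\times H(\curl),$$
where $H_0(\curl)$ is the closure of the test fields in $H(\curl)$. Its spectrum is symmetric about zero. In $\Omega$ we call this operator $\cM_0$, and
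$$\sigma(\cM_0)=(-\infty,-\nu]\cup\{0\}\cup[\nu,\infty),\qquad \nu:=\sqrt{\mu_1}.$$
The number $\nu$ is the \emph{cutoff frequency}. An eigenvalue in $(0,\nu)$ created by a deformation of the tube corresponds to a \emph{trapped mode}.

For the Dirichlet Laplacian, the effect of such deformations is well understood. Bending produces eigenvalues below the threshold (\cite{GJ,DE}), whereas twisting never lowers the spectrum and even gives rise to a Hardy inequality (\cite{EKK}). Bruneau, Miranda and Popoff \cite{BMP} proved that a weak twisting produces a single resonance near the threshold, and that it always lies on the non-physical sheet (see \cite{BMPP} for periodically twisted tubes). Much less is known for Maxwell's equations. Trapped modes were found in \cite{ES,GJ} for rectangular guides bent in a plane, where the problem is scalar, and Goldstone and Jaffe expected the answer in other geometries to depend delicately on the shape. Uniformly twisted rectangular guides have been treated by formal expansions, going back to Lewin \cite{Lew}. The rigorous study of bent and twisted guides was begun by Briet, Cassier, Ourmi\`eres-Bonafos and Zaccaron \cite{BCOZ}. They located the essential spectrum and gave a sufficient condition for the existence of eigenvalues, which concerns untwisted tubes with non-zero curvature. Bonnet-Ben Dhia, Chesnel and Fliss \cite{BCF} obtained trapped modes from resonators, junctions and inhomogeneous fillings. To our knowledge, it has remained open whether a twisting alone can trap an electromagnetic wave, or whether it is repulsive as in the scalar case.

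We will show that both behaviors occur, and give a criterion that separates them for weak twistings. Let $\tau:\R\to\R$ be bounded and continuous, let $\theta'=\tau$, and set
$$\Omega_\tau:=\Phi(\Omega),\qquad \Phi(y,s):=(r_{\theta(s)}y,s),$$
where $r_\theta$ denotes the planar rotation by $\theta$. Let $\cM_\tau$ be the Maxwell operator in $\Omega_\tau$. By \cite[Theorem 1]{BCOZ},
\begin{equation}\label{ess}
\sigma_{\rm ess}(\cM_\tau)=\sigma(\cM_0)\qquad\text{if }\tau(s)\to0\text{ as }|s|\to\infty .
\end{equation}
Pulling back $E$ and $H$ by $\Phi$ as $1$-forms (see \cite{BCOZ}), one finds that $\cM_\tau$ is unitarily equivalent to $\cG^{-1}\cM_0$, acting in $L^2(\Omega)^6$ with the weight $\cG$. Here $\cG=1+\tau\cG_1+\tau^2\cG_2$, and on each of the two fields, written as $F=(F_t,F_3)\in\C^2\times\C$,
\begin{equation}\label{G}
\cG_1F=-(F_3\,y^\perp,\;y^\perp\cdot F_t),\qquad \cG_2F=\big((y^\perp\cdot F_t)\,y^\perp,\;0\big).
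\end{equation}

We first take $\tau=\delta\varepsilon$, with $\delta>0$ small and $\varepsilon$ exponentially decaying. Let $m$ be the multiplicity of $\mu_1$. In Theorem \ref{T:weak} we prove that the weighted resolvent, as a function of $k=\sqrt{z^2-\mu_1}$ where $z$ is the frequency, has exactly $m$ poles near $k=0$. They are purely imaginary and satisfy
$$k_l(\delta)=-i\upsilon_l\,\delta^2+O(\delta^3),$$
where the $\upsilon_l$ are the eigenvalues of the real symmetric matrix $\Upsilon$ in \eqref{Ups} below. A negative $\upsilon_l$ gives a trapped mode, and a positive one gives an antibound state. The proof follows the idea of \cite{BMP}. Although the perturbation is not relatively compact, it is small, so that everything except the finite rank singularity of the free resolvent can be inverted by a Neumann series. The sign of the second order term is then read from a sum over transverse modes. The new feature is that there are two families of modes: the transverse electric (TE) ones repel, and the transverse magnetic (TM) ones attract. In Theorem \ref{T:rect} we show that repulsion wins for every rectangle, whatever the profile $\varepsilon$ and the position of the axis.

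In Section \ref{S:large} we treat twistings of any size, for sectors $\{r_1<r<r_2,\ 0<\varphi<\varphi_0\}$. If the opening $\varphi_0$ is small, for instance if $r_1=0$ and $\varphi_0\le\pi/4$, then \emph{every} $\tau\not\equiv0$ creates spectrum in $(0,\nu)$ (Theorem \ref{T:narrow}). This spectrum consists of trapped modes when $\tau$ vanishes at infinity. If instead $\varphi_0\ge\pi\log(r_2/r_1)$, then \emph{no} $\tau$ does (Theorem \ref{T:wide}). The first of these results rests on an exact cancellation in the energy of a trial field. It is concluded by the argument of \cite{GJ}: a trial state of zero energy that does not solve the equation can be improved.

\begin{remark}
We do not treat strong twistings of rectangles, or of sectors of intermediate opening. If $\upsilon_l=0$, our expansion does not decide on which sheet the pole $k_l(\delta)$ lies.
\end{remark}

\section{Modal decomposition of the free resolvent}\label{S:free}

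We recall the TE/TM decomposition of $\cM_0$ in the form that we need. Let $e_3$ be the unit vector along the axis. To $\psi_n$, $n\ge1$, we associate $\kappa=\sqrt{\mu_n}$ and the following triple in $L^2(\omega)^3\times L^2(\omega)^3$:
$$X=(\kappa^{-1}\nabla^\perp\psi_n,\,0),\qquad Y=(0,\,-\psi_ne_3),\qquad Z=(0,\,\kappa^{-1}\nabla\psi_n).$$
To $\phi_n$ we associate $\kappa=\sqrt{\lambda_n}$ and the triple
$$X=(0,\,\kappa^{-1}\nabla^\perp\phi_n),\qquad Y=(-\phi_ne_3,\,0),\qquad Z=(\kappa^{-1}\nabla\phi_n,\,0).$$
Since $\omega$ is simply connected, the Helmholtz decomposition \cite[Chapter I, \S3]{GR} shows that these vectors, together with $(0,\psi_0e_3)$, form an orthonormal basis of $L^2(\omega)^6$. For $f\in H^1(\R)$ the fields $fX$, $fY$, $fZ$ lie in the domain of $\cM_0$, which maps them to $\kappa fY-f'Z$, $\kappa fX$ and $f'X$. The fields $(0,f\psi_0e_3)$ are mapped to zero. Hence $\cM_0$ is the orthogonal sum of a zero operator and of the self-adjoint blocks
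$$B_\kappa=\begin{pmatrix}0&\kappa&\partial_s\\ \kappa&0&0\\ -\partial_s&0&0\end{pmatrix}\quad\text{in }L^2(\R)^3 .$$
In particular, the kernel of $\curl$ in $H_0(\curl,\Omega)$ is $\nabla H^1_0(\Omega)$. The same is true in $\Omega_\tau$, since $\Phi$ is a bi-Lipschitz diffeomorphism. The symbol of $B_\kappa$ has the eigenvalues $0$ and $\pm(\kappa^2+\xi^2)^{1/2}$. Therefore, with $D:=-i\partial_s$,
\begin{equation}\label{block}
z(B_\kappa-z)^{-1}=-1+B_\kappa(B_\kappa+z)(D^2+\kappa^2-z^2)^{-1}.
\end{equation}

Fix $N>0$, and then $\rho>0$ such that $\rho^2<\min(N^2,\mu_1,\mu_{m+1}-\mu_1,\lambda_1-\mu_1)$. Set
$$\cD:=\{|k|<\rho\},\qquad z=z(k):=\sqrt{\mu_1+k^2},\qquad \eta(s):=e^{-N|s|},$$
and $R_0(k):=(\cM_0-z)^{-1}$ for $k\in\cD$ with $\operatorname{Im}k>0$. The modes at the cutoff are
$$u_j:=(\nu^{-1}\nabla^\perp\psi_j,\,-\psi_je_3),\qquad 1\le j\le m,$$
and we define the injective map $\iota:\C^m\to L^2(\Omega)^6$ by $\iota c:=\eta\sum_jc_ju_j$.

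\begin{lemma}\label{L:free}
There is a family $A(k)$ of bounded operators, analytic in a neighborhood of $\overline\cD$ and self-adjoint for $k\in i\R$, such that
\begin{equation}\label{free}
\eta R_0(k)\eta=\frac{i\nu}{2k}\,\iota\iota^*+A(k),\qquad k\in\cD,\ \operatorname{Im}k>0 .
\end{equation}
\end{lemma}

\begin{proof}
On the orthogonal complement of the $m$ blocks with $\kappa=\nu$, the point $z(k)$ stays away from the spectrum, and the resolvent is analytic. On each of these $m$ blocks we use \eqref{block}. The operator $(D^2-k^2)^{-1}$ has the kernel $\frac{i}{2k}e^{ik|s-s'|}$, so that
$$\eta(D^2-k^2)^{-1}\eta-\frac{i}{2k}|\eta\rangle\langle\eta|\qquad\text{and}\qquad \eta D(D^2-k^2)^{-1}\eta$$
are analytic Hilbert--Schmidt families for $|k|<N$. The family $\eta D^2(D^2-k^2)^{-1}\eta=\eta^2+k^2\eta(D^2-k^2)^{-1}\eta$ is analytic as well. Thus only the part of $z^{-1}B_\nu(B_\nu+z)$ without derivatives contributes to the pole. At $k=0$ this part equals $\nu|X+Y\rangle\langle X+Y|$, and $X+Y=u_j$. This proves \eqref{free}. For $k\in i(0,\rho)$, the left side of \eqref{free} and the singular term are self-adjoint. Hence $A(k)$ is self-adjoint there, and by analyticity on the whole imaginary diameter.
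\end{proof}

\section{Continuation of the resolvent and poles at the cutoff}\label{S:weak}

In this section $\tau=\delta\varepsilon$, where $\varepsilon$ is a real continuous function with
\begin{equation}\label{eps}
\varepsilon\not\equiv0,\qquad \varepsilon(s)=O(e^{-2N|s|}).
\end{equation}
For $n\ge1$ and $1\le j\le m$ we introduce the real numbers
$$a_{nj}:=\frac{\langle\partial_\varphi\psi_n,\psi_j\rangle}{\sqrt{\mu_n}},\qquad
\beta_{nj}:=\frac{\langle y\cdot\nabla\phi_n,\psi_j\rangle}{\sqrt{\lambda_n}},\qquad
d_{nj}:=\frac{\langle\phi_n,y\cdot\nabla\psi_j\rangle}{\nu},$$
and $b_{nj}:=\nu\beta_{nj}+\sqrt{\lambda_n}\,d_{nj}$. For $t>\mu_1$ let $I(t):=\langle\varepsilon,(D^2+t-\mu_1)^{-1}\varepsilon\rangle>0$. We define
\begin{equation}\label{Ups}
\Upsilon_{jl}:=\frac{\mu_1}{2}\Big(\sum_{n>m}(\mu_n-\mu_1)\,a_{nj}a_{nl}\,I(\mu_n)-\sum_{n\ge1}b_{nj}b_{nl}\,I(\lambda_n)\Big).
\end{equation}
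Both series converge absolutely, because $a_{nj}$, $\beta_{nj}$ and $d_{nj}$ are square summable in $n$.

The multiplication operator $T=T_\delta(k):=-z\eta^{-2}(\cG-1)$ has norm $O(\delta)$. For small $\delta$ we may therefore define the $m\times m$ matrix
$$w_\delta(k):=\frac\nu2\,\iota^*\big(1+TA(k)\big)^{-1}T\iota .$$

\begin{proposition}\label{P:w}
For $\delta$ small enough, $w_\delta$ is analytic near $\overline\cD$ and Hermitian for $k\in i\R$. Moreover,
$$\sup_{\overline\cD}\big(\|w_\delta\|+\|w_\delta'\|\big)=O(\delta^2),\qquad w_\delta(0)=\delta^2\Upsilon+O(\delta^3).$$
\end{proposition}

\begin{proof}
The Neumann series gives analyticity and the expansion
\begin{equation}\label{neumann}
w_\delta=\frac\nu2\big(\iota^*T\iota-\iota^*TAT\iota\big)+O(\delta^3),
\end{equation}
uniformly near $\overline\cD$. It also shows that $w_\delta(k)$ is Hermitian for $k\in i\R$, where $T$ and $A$ are self-adjoint. By \eqref{G},
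$$p_j:=\cG_1u_j=\big(-\nu^{-1}(y\cdot\nabla\psi_j)e_3,\;\psi_jy^\perp\big)$$
is pointwise orthogonal to every $u_l$. So the term of order $\delta$ in \eqref{neumann} vanishes for all $k$. This gives the bound on $w_\delta$, and Cauchy's estimate gives the bound on $w_\delta'$.

By the same orthogonality, the singular term of \eqref{free} annihilates $\eta^{-1}\varepsilon p_l$. Consequently
\begin{equation}\label{w0}
w_\delta(0)_{jl}=-\frac{\mu_1\delta^2}{2}\Big(\|\varepsilon\|^2\langle u_j,\cG_2u_l\rangle_{L^2(\omega)}+\lim_{k\to i0^+}z\langle\varepsilon p_j,R_0(k)\varepsilon p_l\rangle\Big)+O(\delta^3).
\end{equation}
We compute the limit block by block. The component of $p_j$ is $a_{nj}Z$ in the $n$-th TE triple, $\beta_{nj}X+d_{nj}Y$ in the $n$-th TM triple, and zero along $(0,\psi_0e_3)$. By \eqref{block}, the $n$-th TE block contributes to $z\langle\varepsilon p_j,R_0(k)\varepsilon p_l\rangle$ the integral against $|\hat\varepsilon(\xi)|^2d\xi$ of
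$$a_{nj}a_{nl}\Big(-1+\frac{\xi^2}{\xi^2+\mu_n-z^2}\Big)=-a_{nj}a_{nl}\,\frac{\mu_n-z^2}{\xi^2+\mu_n-z^2}.$$
Here the Fourier transform is unitary. For $n\le m$ we have $\mu_n-z^2=-k^2$, so this contribution is $O(k)$. For the $n$-th TM block, with $\kappa=\sqrt{\lambda_n}$ and the index $n$ omitted, the integrand is
\begin{multline*}
-\beta_j\beta_l-d_jd_l+\frac{(\xi^2+\kappa^2)\beta_j\beta_l+\kappa^2d_jd_l+z\kappa(\beta_jd_l+d_j\beta_l)}{\xi^2+\kappa^2-z^2}\\
=-d_jd_l+\frac{(z\beta_j+\kappa d_j)(z\beta_l+\kappa d_l)}{\xi^2+\kappa^2-z^2}.
\end{multline*}
By dominated convergence, the limit in \eqref{w0} equals $-\|\varepsilon\|^2\sum_nd_{nj}d_{nl}-2\Upsilon_{jl}/\mu_1$. Finally, Parseval's identity and \eqref{G} give
$$\sum_nd_{nj}d_{nl}=\nu^{-2}\langle y\cdot\nabla\psi_j,y\cdot\nabla\psi_l\rangle=\langle u_j,\cG_2u_l\rangle_{L^2(\omega)} .$$
The two terms containing $\|\varepsilon\|^2$ cancel, and $w_\delta(0)=\delta^2\Upsilon+O(\delta^3)$.
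\end{proof}

The resolvent of $\cG^{-1}\cM_0$ at $z$ is $R(k)\cG$, where $R(k):=(\cM_0-z\cG)^{-1}$. It is defined at least for $\operatorname{Im}k>0$ and $\operatorname{Re}k\ne0$, since $z$ is then not real.

\begin{theorem}\label{T:weak}
Assume \eqref{eps}, and let $\upsilon_1\le\dots\le\upsilon_m$ be the eigenvalues of $\Upsilon$. For $\delta$ small enough, $\eta R(k)\eta$ has a meromorphic continuation to $\cD$ with simple poles. Counted with the ranks of their residues, there are exactly $m$ of them. They are purely imaginary, and
$$k_l(\delta)=-i\upsilon_l\,\delta^2+O(\delta^3),\qquad 1\le l\le m .$$
The spectrum of $\cM_{\delta\varepsilon}$ in $(0,\nu)$ consists of the eigenvalues $z(k_l(\delta))$ with $\operatorname{Im}k_l(\delta)>0$, with the same multiplicities. In particular, if $\Upsilon$ is invertible, there is one eigenvalue $z_l$ for each negative $\upsilon_l$ and no other, and
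$$z_l^2=\mu_1-\upsilon_l^2\,\delta^4+O(\delta^5).$$
\end{theorem}

\begin{proof}
Let $k\in\cD$ with $\operatorname{Im}k>0$. We have $\cM_0-z\cG=(1+\eta T\eta R_0)(\cM_0-z)$ and, by Lemma \ref{L:free},
\begin{equation}\label{fact}
1+T\eta R_0\eta=(1+TA)\Big(1+\frac{i\nu}{2k}(1+TA)^{-1}T\iota\iota^*\Big).
\end{equation}
For bounded operators $K_1,K_2$, the operators $1+K_1K_2$ and $1+K_2K_1$ are simultaneously invertible, and their kernels have equal dimensions. Using this twice, we see that $\cM_0-z\cG$ is invertible exactly when the matrix
$$W(k):=k+iw_\delta(k)$$
is, and that their kernels have equal dimensions. When $W$ is invertible, the last factor in \eqref{fact} has the inverse $1-\frac{i\nu}2(1+TA)^{-1}T\iota W^{-1}\iota^*$. Inserting this and \eqref{free} into $\eta R\eta=\eta R_0\eta(1+T\eta R_0\eta)^{-1}$, we obtain
\begin{equation}\label{cont}
\eta R\eta=A(1+TA)^{-1}+\frac{i\nu}2(1+AT)^{-1}\iota\,W^{-1}\iota^*(1+TA)^{-1}.
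\end{equation}
The right side is meromorphic in $\cD$. Since $\iota$ is injective, it has the same poles as $W^{-1}$, with the same orders.

On $\partial\cD$ we have $\|w_\delta\|<\rho$. The argument principle, applied along the homotopy $k+itw_\delta(k)$, $0\le t\le1$, shows that $\det W$ has exactly $m$ zeros in $\cD$. For real $x$ we have $W(ix)=i(x+w_\delta(ix))$. By Proposition \ref{P:w}, the ordered eigenvalues $e_l(x)$ of the Hermitian matrix $w_\delta(ix)$ are Lipschitz with constant $O(\delta^2)$, and $e_l(0)=\upsilon_l\delta^2+O(\delta^3)$. Therefore $x+e_l(x)$ has exactly one zero $x_l$ in $(-\rho,\rho)$, and $x_l=-\upsilon_l\delta^2+O(\delta^3)$. Set $k_l:=ix_l$.

The order of a zero of $\det W$ is at least the dimension of $\ker W$ there. These dimensions already add up to $m$ over the distinct points $k_l$. So there are no other zeros, and at each $k_l$ the order equals the dimension of the kernel. By the local Smith form, $W^{-1}$ then has a simple pole at $k_l$, whose residue has that dimension as its rank. In view of \eqref{cont}, this proves the statements on the poles.

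We have also identified the spectrum of $\cM_{\delta\varepsilon}$ in the range $\mu_1-\rho^2<z^2<\mu_1$. For $0<z^2\le\mu_1-\rho^2$, the operators $z(\cM_0-z)^{-1}$ are uniformly bounded, while $\|\cG-1\|=O(\delta)$. Hence $\cM_0-z\cG$ is invertible there for small $\delta$.
\end{proof}

\section{Rectangular cross sections}\label{S:rect}

We now determine the sign of $\Upsilon$ for the standard guide. The twisting axis need not pass through the center of the rectangle.

\begin{theorem}\label{T:rect}
Let $\omega$ be any rectangle, possibly a square, and assume \eqref{eps}. Then $\Upsilon$ is positive definite. Consequently, for $\delta$ small enough, $\cM_{\delta\varepsilon}$ has no spectrum in $(0,\nu)$ and all the poles $k_l(\delta)$ lie on the negative imaginary axis.
\end{theorem}

\begin{proof}
After a dilation and a rotation we can write $y=c+x$, where $c$ is the center, $|x_1|<\pi/2$, $|x_2|<\ell/2$ and $\ell\le\pi$. Then $\mu_1=1$ and $\psi_1=(2/\pi\ell)^{1/2}\sin x_1$. We use the product eigenfunctions, and let $\gamma$ run over the odd positive multiples of $\pi/\ell$, with $t:=\gamma^2\ge1$. The coefficients $a=a_{n1}$ and $b=b_{n1}$ are affine in $c$. By parity in $x_1$ and $x_2$, the constant terms, the terms in $c_1$ and the terms in $c_2$ are carried by three disjoint families of modes.

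\emph{First family.} It consists of the Neumann modes $\cos(\alpha x_1)\sin(\gamma x_2)$ with $\alpha=0,2,4,\dots$ and the Dirichlet modes $\sin(\alpha x_1)\cos(\gamma x_2)$ with $\alpha=2,4,\dots$. The eigenvalue is $\alpha^2+t$. With $\pm=(-1)^{\alpha/2}$, the integrals over $(-\pi/2,\pi/2)$ of $\sin x\sin\alpha x$, $x\sin x\cos\alpha x$ and $x\cos x\sin\alpha x$ are respectively
$$\mp\frac{2\alpha}{\alpha^2-1},\qquad \pm\frac{2(\alpha^2+1)}{(\alpha^2-1)^2},\qquad \mp\frac{4\alpha}{(\alpha^2-1)^2}.$$
Over $(-\ell/2,\ell/2)$, the integrals of $\cos\gamma x$ and $\gamma x\sin\gamma x$ are equal and have modulus $2/\gamma$. Setting $K:=128/(\pi\ell)^2$, we find $a^2=K/(2t)$ for $\alpha=0$ and, for $\alpha\ge2$,
$$a^2=K\,\frac{\big(\alpha^2(\alpha^2-1)-t(\alpha^2+1)\big)^2}{t^2(\alpha^2-1)^4(\alpha^2+t)},\qquad
b^2=K\,\frac{4\alpha^2t}{(\alpha^2-1)^4(\alpha^2+t)}.$$
We claim that, for each $t$, the contribution of these modes to $\Upsilon_{11}$ is positive.

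Suppose that $t\le4/3$. For $\alpha\ge2$ we have $\alpha^2(\alpha^2-1)-t(\alpha^2+1)\ge\frac43\alpha^2\ge2\alpha$, so that
$$\frac{(\alpha^2+t-1)a^2}{b^2}\ge\frac{4\cdot4\alpha^2}{4\alpha^2t^3}>1 .$$
Each Dirichlet mode is thus dominated by the Neumann mode with the same eigenvalue.

Suppose that $t>4/3$. Then $t/(t+4)<(t-1)/t$. Moreover $I$ is decreasing, and the sum of $4\alpha^2(\alpha^2-1)^{-4}$ over $\alpha=2,4,\dots$ is at most $4(4/3)^4\sum\alpha^{-6}<1/2$. Therefore
$$\sum_{\alpha\ge2}b^2I(\alpha^2+t)<\frac K2\,\frac{t}{t+4}\,I(t)<(t-1)\frac{K}{2t}\,I(t).$$
The right side is the term of the Neumann mode with $\alpha=0$. This proves the claim.

\emph{Second family.} The terms in $c_1$ are non-zero only for the Neumann modes $\sin x_1\sin(\gamma x_2)$ and the Dirichlet modes $\cos x_1\cos(\gamma x_2)$. Their eigenvalue is $1+t$, and
$$a^2=\frac{8c_1^2}{\ell^2(1+t)},\qquad b^2=t\,a^2 .$$
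Their contributions to $\Upsilon_{11}$ cancel exactly.

\emph{Third family.} The terms in $c_2$ vanish for all Dirichlet modes, since $\partial_2\psi_1=0$. They are carried by the Neumann modes $\cos(\alpha x_1)$, $\alpha=2,4,\dots$. As $(\psi_1,0)$ is a gradient of norm one, Parseval's identity gives $\sum a^2=c_2^2$ over this family. Since $(t-1)I(t)$ is increasing, these modes contribute at least $\frac12c_2^2I(2)$.

Altogether $\Upsilon_{11}>\frac12c_2^2I(2)\ge0$, which settles the case $\ell<\pi$, where $m=1$. For the square, $m=2$ and $\psi_2$ is a multiple of $\sin x_2$. By symmetry, $\Upsilon_{22}>\frac12c_1^2I(2)$. The only modes coupled to both $\psi_1$ and $\psi_2$ are the two modes of the second family with $t=1$. Hence $|\Upsilon_{12}|\le4\pi^{-2}|c_1c_2|I(2)$. Since $4\pi^{-2}<1/2$, the matrix $\Upsilon$ is positive definite. The last assertion follows from Theorem \ref{T:weak}.
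\end{proof}

\section{Twistings of arbitrary size}\label{S:large}

In this section $\tau$ is any bounded continuous function and, in polar coordinates,
$$\omega=\{r_1<r<r_2,\ 0<\varphi<\varphi_0\},\qquad 0\le r_1<r_2,\quad 0<\varphi_0<2\pi .$$
In cylindrical coordinates the twisted tube is the product $(r_1,r_2)\times\Sigma$, where
$$\Sigma:=\{(\varphi,s)\in\R^2;\ 0<\varphi-\theta(s)<\varphi_0\}.$$
We identify a real field with a $1$-form $E=E_1dr+E_2d\varphi+E_3ds$. Then, integrating with respect to $dr\,d\varphi\,ds$,
\begin{align*}
\|E\|^2&=\int rE_1^2+r^{-1}E_2^2+rE_3^2,\\
\|\curl E\|^2&=\int r^{-1}(\partial_rE_2-\partial_\varphi E_1)^2+r(\partial_rE_3-\partial_sE_1)^2+r^{-1}(\partial_\varphi E_3-\partial_sE_2)^2 .
\end{align*}
Let $Q(E,F):=\langle\curl E,\curl F\rangle-\mu_1\langle E,F\rangle$. Let $\Pi$ be the orthogonal projection onto $\nabla H_0^1(\Omega_\tau)$, the kernel of $\curl$ in $H_0(\curl)$. By the spectral theorem, $\cM_\tau$ has no spectrum in $(0,\nu)$ if and only if
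\begin{equation}\label{crit}
Q(E,E)+\mu_1\|\Pi E\|^2\ge0\qquad\text{for all }E\in H_0(\curl,\Omega_\tau).
\end{equation}

We begin with narrow sectors. The lowest positive Neumann eigenvalue $\mu_*$ with a radial eigenfunction does not depend on $\varphi_0$, whereas the non-radial modes have eigenvalues larger than $(\pi/\varphi_0r_2)^2$. So $\mu_1=\mu_*$, and this eigenvalue is simple, as soon as $\varphi_0\le\pi/(r_2\sqrt{\mu_*})$. When $r_1=0$, the number $r_2\sqrt{\mu_*}$ is the first positive zero of the Bessel function $J_1$. It is less than $4$, so all openings $\varphi_0\le\pi/4$ are covered.

\begin{theorem}\label{T:narrow}
Suppose that $\mu_1$ has a radial eigenfunction. Then $\cM_\tau$ has spectrum in $(0,\nu)$ for every bounded continuous $\tau\not\equiv0$. If in addition $\tau$ vanishes at infinity, then $\cM_\tau$ has an isolated eigenvalue of finite multiplicity in $(0,\nu)$.
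\end{theorem}

\begin{proof}
By \eqref{ess}, it is enough to prove the first assertion. Let $\psi$ be the radial eigenfunction and $V:=r\psi'$. Then
\begin{equation}\label{V}
(V'/r)'=-\mu_1V/r,\qquad V(r_1)=V(r_2)=0,
\end{equation}
and $V=O(r^2)$ if $r_1=0$. Since $V'=-\mu_1r\psi$ changes sign only once, $V$ has no zero in $(r_1,r_2)$. In the straight tube, $V\,d\varphi$ is the electric field at the cutoff. We will replace $\varphi$ by an electrostatic potential, computed separately on each cylinder $r=\text{const}$.

\emph{The potential.} For $0<h<1$ let $\chi(s):=e^{-h\sqrt{1+s^2}}$, so that $|\chi'|\le h\chi$. Below, $c$ denotes constants independent of $h$ and $r$, and the subscripts $\varphi,s$ denote derivatives. For $r>0$ set
$$\fa_r(f,g):=\int_\Sigma\chi^2(f_\varphi g_\varphi+r^2f_sg_s).$$
Let $\cH$ be the completion of $C_c^\infty(\Sigma)$ for $\fa_1$. By the Poincar\'e inequality in $\varphi$, it embeds in $L^2(\Sigma,\chi^2)$. Let $v_0:=\varphi-\theta(s)$, and let $v=v(r)$ be the unique minimizer of $\fa_r(v,v)$ in $v_0+\cH$. Truncation shows that $0\le v\le\varphi_0$. The map $r\mapsto v-v_0\in\cH$ is smooth for $r>0$. With $\dot v:=\partial_rv\in\cH$, the Euler equation and its derivative read
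\begin{equation}\label{euler}
\fa_r(v,f)=0,\qquad \fa_r(\dot v,f)=-2r\int_\Sigma\chi^2v_sf_s,\qquad f\in\cH .
\end{equation}
Set $C(r):=\fa_r(v,v)$ and $P(r):=\int_\Sigma\chi^2v_s^2$. Taking $f=\dot v$ in \eqref{euler}, we get
\begin{equation}\label{CP}
C'=2rP,\qquad \fa_r(\dot v,\dot v)=-rP',\qquad \fa_r(\dot v,\dot v)\le4P .
\end{equation}
By minimality, $C\le\int_\Sigma\chi^2(1+r^2\tau^2)$. On the other hand $\int_\Sigma\chi^2v_\varphi^2\ge\int_\Sigma\chi^2$, because $v_\varphi$ has mean one on each segment $s=\text{const}$. Hence $P\le\int_\Sigma\chi^2\tau^2$, and
\begin{equation}\label{bounds}
C(r)+P(r)\le c/h,\qquad 0<r\le r_2 .
\end{equation}

\emph{The trial field.} Define
$$E^h:=\chi V\,(v_\varphi\,d\varphi+v_s\,ds).$$
Since $\fa_r(v,\dot v)=0$, we have
\begin{equation}\label{energy}
\|E^h\|^2=\int\frac{V^2}{r}\,C\,dr,\qquad
\|\curl E^h\|^2=\int\frac{V'^2C+V^2\fa_r(\dot v,\dot v)}{r}\,dr+\int\frac{\chi'^2V^2v_\varphi^2}{r}.
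\end{equation}
Let us check that $E^h\in H_0(\curl)$. Formulas \eqref{energy} hold for any function in place of $V$, and $V$ is a limit of functions in $C_c^\infty(r_1,r_2)$ for the norm $(\int(V^2+V'^2)r^{-1}dr)^{1/2}$. By \eqref{CP} and \eqref{bounds}, we may thus assume for this purpose that $V$ has compact support. The field $\chi V\,dv_0$ pulls back under $\Phi$ to $\chi V\,d\varphi$, which is smooth and normal to $\partial\Omega$, and so belongs to $H_0(\curl)$. For the remaining part of $E^h$, we approximate $v-v_0$ in $H^1(\operatorname{supp}V;\cH)$ by smooth functions with compact support in $\Sigma$.

By \eqref{V} we have $(V'^2-\mu_1V^2)/r=(VV'/r)'$. We integrate by parts twice and use \eqref{CP}. The boundary terms vanish by \eqref{V} and \eqref{bounds}, and we obtain
$$\int\frac{V'^2-\mu_1V^2}{r}\,C\,dr=-\int(V^2)'P\,dr=\int V^2P'\,dr=-\int\frac{V^2}{r}\,\fa_r(\dot v,\dot v)\,dr .$$
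Thus all the terms of $Q(E^h,E^h)$ cancel, except the last one in \eqref{energy}:
\begin{equation}\label{Qh}
Q(E^h,E^h)=\int\frac{\chi'^2V^2v_\varphi^2}{r}\le ch .
\end{equation}
Next, for $p\in C_c^\infty(\Omega_\tau)$, the first equation in \eqref{euler} with $f=p/\chi$ gives $\langle E^h,dp\rangle=\int rV\chi'v_s\,p$. By \eqref{bounds} and the inequality $\lambda_1\|p\|^2\le\|dp\|^2$, it follows that
\begin{equation}\label{Pih}
\|\Pi E^h\|^2\le ch .
\end{equation}

\emph{Passage to the limit.} Assume that \eqref{crit} holds. We will show that $\tau\equiv0$. The Cauchy--Schwarz inequality for the non-negative form in \eqref{crit}, combined with \eqref{Qh} and \eqref{Pih}, yields
\begin{equation}\label{limit}
\lim_{h\to0}Q(E^h,F)=0\qquad\text{for every }F\in H_0(\curl,\Omega_\tau).
\end{equation}
For $\zeta\in C_c^\infty(\R)$, take $f=\zeta(s)^2(v-v_0)$ in the first equation of \eqref{euler}. Since $|v-v_0|\le\varphi_0$, this bounds $\int_\Sigma\chi^2\zeta^2(v_\varphi^2+r^2v_s^2)$ uniformly in $h$ and $r\le r_2$. Along a sequence $h\to0$, the functions $v$ therefore converge weakly in $L^2(J;H^1(\Sigma\cap\{|s|<L\}))$, for all $L$ and all compact intervals $J\subset(r_1,r_2)$. The limit $u$ equals $v_0$ on $\partial\Sigma$, and by \eqref{euler} it satisfies
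\begin{equation}\label{harm}
u_{\varphi\varphi}+r^2u_{ss}=0 .
\end{equation}
Take $F=f\,dr$ in \eqref{limit}, with $f\in C_c^\infty(\Omega_\tau)$, and put $g:=\partial_r(f/r)$. Then $\partial_r(rf)=r^2g+2f$, and an integration by parts in $r$ gives
$$Q(E^h,f\,dr)=\int\chi V\big(v_\varphi g_\varphi+r^2v_sg_s+2v_sf_s\big).$$
By \eqref{harm}, the right side tends to $2\int Vu_sf_s$. Hence $u_{ss}=0$, and then $u_{\varphi\varphi}=0$. For almost every $r$ we thus have $u=c_0+c_1\varphi+c_2s+c_3\varphi s$ on the connected set $\Sigma$. As $u=0$ for $\varphi=\theta(s)$ and $u=\varphi_0$ for $\varphi=\theta(s)+\varphi_0$, we get $c_1=1$, $c_3=0$ and $\theta(s)=-c_0-c_2s$. So $\tau$ is constant and $u_s=-\tau$.

Finally take $F=f\,ds$. Using \eqref{V} in the form $(rV')'+\mu_1rV=2V'$, we find
$$Q(E^h,f\,ds)=-\int\Big(\chi Vv_s\big(\partial_r(r\partial_rf)+\mu_1rf\big)+\frac{\chi'V}{r}\,v_\varphi f_\varphi\Big)\longrightarrow 2\tau\int V'f .$$
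By \eqref{limit} this vanishes for all $f$, which forces $\tau=0$.
\end{proof}

For constant $\tau$, Theorem \ref{T:narrow} says that a uniform twisting strictly lowers the cutoff. For weak twistings it can be combined with Theorem \ref{T:weak}.

\begin{corollary}\label{C:neg}
Suppose that $\mu_1$ is simple and has a radial eigenfunction, and assume \eqref{eps}. Then $\Upsilon<0$. Hence, for small $\delta$, the operator $\cM_{\delta\varepsilon}$ has exactly one eigenvalue $z$ in $(0,\nu)$, and $z^2=\mu_1-\Upsilon^2\delta^4+O(\delta^5)$.
\end{corollary}

\begin{proof}
We omit the index $j=1$. By \eqref{Ups}, $\Upsilon=\frac{\mu_1}2\int S(\xi)|\hat\varepsilon(\xi)|^2d\xi$, where
$$S(\xi):=\sum_{n>1}\frac{(\mu_n-\mu_1)a_n^2}{\xi^2+\mu_n-\mu_1}-\sum_{n\ge1}\frac{b_n^2}{\xi^2+\lambda_n-\mu_1}$$
is even, bounded and real analytic. Theorems \ref{T:weak} and \ref{T:narrow} imply that $\Upsilon\le0$ for every admissible $\varepsilon$, so $S\le0$ by density. It remains to see that $S(0)\neq0$. Integration by parts gives $\sqrt{\lambda_n}\,\beta_n+\nu d_n=-2\langle\phi_n,\psi_1\rangle$, whence
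$$b_n^2=(\lambda_n-\mu_1)(d_n^2-\beta_n^2)+4\langle\phi_n,\psi_1\rangle^2.$$
We also have $a_1=0$, $\sum(a_n^2+\beta_n^2)=\|y\psi_1\|^2$ and $\sum d_n^2=\mu_1^{-1}\|y\cdot\nabla\psi_1\|^2$. The last two quantities are equal: with $V=r\psi_1'$, their difference is $\varphi_0\mu_1^{-2}$ times
$$\int r(V'^2-\mu_1V^2)\,dr=\int r^2(VV'/r)'\,dr=-\int(V^2)'\,dr=0 .$$
Therefore $S(0)=-4\sum_n\langle\phi_n,\psi_1\rangle^2/(\lambda_n-\mu_1)<0$.
\end{proof}

\begin{remark}
When $\omega$ is translated, $\Upsilon$ is a quadratic polynomial in the translation vector. So, for a given $\varepsilon$, it remains negative if the axis is moved slightly from the apex of a narrow circular sector into its interior. Trapping therefore also occurs for convex cross sections twisted about an interior axis.
\end{remark}

Wide annular sectors behave in the opposite way.

\begin{theorem}\label{T:wide}
Suppose that $r_1>0$ and $\varphi_0\ge\pi\log(r_2/r_1)$. Then $\cM_\tau$ has no spectrum in $(0,\nu)$, for any bounded continuous $\tau$.
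\end{theorem}

\begin{proof}
Set $q:=\pi/\varphi_0$, $\ell:=\int_{r_1}^{r_2}r^{-1}dr$ and $\ell':=\int_{r_1}^{r_2}r\,dr$. The hypothesis reads $q\ell\le1$. Let $\mu$ be the lowest eigenvalue of the problem
$$(r\Psi')'=q^2\Psi/r-\mu r\Psi,\qquad \Psi'(r_1)=\Psi'(r_2)=0 .$$
We take $\Psi>0$, normalized so that $\varrho:=\Psi/r$ has integral one. Since $\Psi(r)\cos q\varphi$ is a non-constant Neumann eigenfunction of $\omega$, we have $\mu\ge\mu_1$. A constant trial function gives $\mu\le q^2\ell/\ell'$, so that $\mu\ell\ell'\le1$.

We claim that for all $u\in H_0^1(r_1,r_2)$ and $a\in\R$,
\begin{align}
\int r^{-1}\big((u'-a\varrho)^2-\mu u^2\big)\,dr&\ge\frac{\mu a^2}{q^2}\int r\varrho^2\,dr,\label{one}\\
\int r\big((u'-a\varrho)^2-\mu u^2\big)\,dr&\ge0 .\label{two}
\end{align}
Since $u^2\le\ell'\int r^{-1}u'^2$ and $\mu\ell\ell'\le1$, the left side of \eqref{one} is a convex function of $u$. The function $u_0:=aq^{-2}r\Psi'$ vanishes at both ends and satisfies $u_0'-a\varrho=-a\mu q^{-2}r\Psi$. It is therefore a critical point, and the minimum equals
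$$\frac{\mu a^2}{q^4}\int r(\mu\Psi^2-\Psi'^2)\,dr=\frac{\mu a^2}{q^2}\int r\varrho^2\,dr .$$
This proves \eqref{one}. For \eqref{two}, let $g:=u'-a\varrho$. Then $a=-\int g$, and
$$u(r)=\int_{r_1}^{r_2}\Big(\mathbf 1_{r'<r}-\int_{r_1}^r\varrho\Big)g(r')\,dr' .$$
The bracket has modulus at most one. Hence $u^2\le\ell\int rg^2$, and \eqref{two} follows from $\mu\ell\ell'\le1$.

Now let $E$ be a real test field in $\Omega_\tau$. Define
$$f:=\int_{r_1}^{r_2}E_1\,dr\in C_c^\infty(\Sigma),\qquad p:=\int_{r_1}^r(E_1-\varrho f)\,dr'\in H^1_0(\Omega_\tau),$$
and $F:=E-dp$. Then $F_1=\varrho f$, while $F_2$ and $F_3$ vanish for $r=r_1$ and $r=r_2$. At each point of $\Sigma$ we apply \eqref{one} to $(u,a)=(F_2,f_\varphi)$ and \eqref{two} to $(u,a)=(F_3,f_s)$. Dropping the third term of $\|\curl F\|^2$, we obtain
$$\|\curl F\|^2-\mu\|F\|^2\ge\mu\int r\varrho^2\,dr\int_\Sigma\big(q^{-2}f_\varphi^2-f^2\big).$$
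The right side is non-negative, because each segment $s=\text{const}$ of $\Sigma$ has length $\pi/q$. Thus $\|\curl E\|^2\ge\mu\|F\|^2\ge\mu_1\|E-\Pi E\|^2$, and \eqref{crit} follows by density.
\end{proof}

\begin{remark}
If $r_2<e^2r_1$, then both Theorem \ref{T:narrow} and Theorem \ref{T:wide} apply for suitable openings. So, with the two radii fixed, changing the opening alone turns a guide in which every twisting creates spectrum below the cutoff into one in which none does.
\end{remark}

\end{document}
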